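\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}^n}
\newcommand{\D}{D^{IV}_m}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\begin{document}

\title{\bf Tangent lines of the sphere and holomorphic maps to Type IV classical domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of the rigidity theorem of Xiao and Yuan for holomorphic maps from the unit ball $\B$ to the Type IV domain $\D$, where $n\ge 4$ and $n+1\le m\le 2n-3$. The method also covers $m=2n-2$.
\end{abstract}

\section{Introduction}

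The purpose of this paper is to simplify the proof of a rigidity theorem for proper holomorphic maps from the ball to a bounded symmetric domain of rank two. Problems of this kind go back to Poincar\'e and to Alexander \cite{Al}, who treated balls of equal dimension. For balls of different dimensions, Webster \cite{W}, Faran \cite{Fa} and Huang \cite{Hu} showed that small codimension and some boundary regularity force a proper map to be linear up to automorphisms.

For targets of higher rank linearity is too much to expect, since Mok \cite{M2} found isometric embeddings of the ball that are not totally geodesic. Xiao and Yuan \cite{XY} proved that for Type IV targets of small dimension, the boundary condition still forces the map to be an isometry. Their proof adapts the normal form method of Baouendi--Ebenfelt--Huang \cite{BEH}. Gao and Ng \cite{GN} later gave a much shorter, coordinate-free proof of the underlying statement about hyperquadrics. Related rigidity results were obtained by Xiao \cite{X} from a theorem on Hermitian rank, and by Reiter and Son \cite{RS} for $m=n+1$.

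For a row vector $Z\in\C^m$ put
$$Q(Z)=\tfrac12 ZZ^t,\qquad \N(Z)=1-|Z|^2+|Q(Z)|^2 .$$
The Type IV domain is $\D=\{|Z|^2<2,\ \N(Z)>0\}$, and its boundary is $\partial\D=\{|Z|^2\le 2,\ \N(Z)=0\}$. We denote the Bergman metrics by $\omega_{\B}$ and $\omega_{\D}$.

\begin{theorem}[Xiao--Yuan]\label{main}
Let $n\ge 4$ and $n+1\le m\le 2n-3$.
\begin{enumerate}
\item (Local version) Let $U\subset\C^n$ be a connected open set meeting $\partial\B$, and let $F:U\to\C^m$ be holomorphic. Suppose that $F(U\cap\partial\B)\subset\partial\D$ and $F(U)\not\subset\{\N=0\}$. Then $F|_{U\cap\B}$ extends to a holomorphic isometric embedding of $\B$ into $\D$, and
\begin{equation}\label{iso}
F^*\omega_{\D}=\frac{m}{n+1}\,\omega_{\B}.
\end{equation}
\item (Global version) Every algebraic proper holomorphic map $F:\B\to\D$ is an isometric embedding satisfying \eqref{iso}.
\end{enumerate}
\end{theorem}

Here $F$ is called algebraic if each component $f$ satisfies $P(z,f(z))\equiv0$ for some irreducible polynomial $P$. A few additional lines give one more target dimension, which lies in the range expected in \cite[Remark 1.3]{XY}.

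\begin{proposition}\label{extra}
Both parts of Theorem \ref{main} hold for $n\ge4$ and $m=2n-2$.
\end{proposition}

\begin{remark}
In \cite{XY} the condition $F(U)\not\subset\{\N=0\}$ is written as $F(U)\not\subset\partial\D$. It is used there in the form stated above, and it has to be read in that form (see Example \ref{ex}). No strength is lost, because the conclusion of the theorem itself implies $F(U)\not\subset\{\N=0\}$.
\end{remark}

The idea of our proof is to work \emph{outside} the ball. There the form $\ddb\log\big|1-|z|^2\big|$ is indefinite, and its null directions are those of the complex lines tangent to the sphere. One dimension count shows that these directions are also null for $F^*(\ddb\log|\N|)$. The two forms are therefore proportional, and since both are closed, the factor is constant.

The closest earlier argument is that of \cite[Theorem 1.1(iii)]{GN}, and our Theorem \ref{key} is a known statement in view of that result. We take from Gao and Ng the principle, related to Faran's method \cite{Fa}, that orthogonal linear subspaces have orthogonal images, whose dimensions can then be counted. They pass from such counts to rigidity through \cite[Proposition 3.5]{GN}. That proposition compares the images of planes of all dimensions, and rests on a hyperplane restriction theorem and on the linearity of maps taking lines to lines. We need neither of these, and we only look at first derivatives along tangent lines. We also use no normal forms, no form of Huang's lemma, no transversality theorem and no extension theorem for isometries.

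The lift of $F$ to a hyperquadric and the count of positive squares in Section 3 come from \cite{XY}. That an isometry can be recognized from the vanishing of a Hermitian form along the boundary is due to Huang--Lu--Tang--Xiao \cite{HLTX}; see also \cite{RS}. Their results are not used here.

\section{Preliminaries and an Example}

Write $\langle z,w\rangle=\sum z_j\bar w_j$ and $\rho(z)=1-|z|^2$. Then
$$\omega_{\B}=-(n+1)\ddb\log\rho,\qquad \omega_{\D}=-m\ddb\log\N .$$
Both domains are homogeneous. Their automorphisms preserve these metrics and are rational maps whose denominators have no zeros in the domain. We will use the inequality $|Q(Z)|\le\frac12|Z|^2$ and its consequence
\begin{equation}\label{Nbound}
\N(Z)\le\big(1-\tfrac12|Z|^2\big)^2 .
\end{equation}

If $f$ is a smooth real function with $f(z)\neq0$, let $L_f(z;\cdot)$ be the complex Hessian of $\log|f|$ at $z$:
$$L_f(z;v)=\frac{ff_{v\bar v}-|f_v|^2}{f^2}(z),\qquad\text{where } f_v=\sum v_j\frac{\partial f}{\partial z_j}.$$
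In particular,
\begin{equation}\label{Lrho}
\rho^2L_\rho(z;v)=(|z|^2-1)|v|^2-|\langle v,z\rangle|^2=(|a|^2-1)|v|^2,
\end{equation}
where $a$ is the point of the line $z+\C v$ nearest to the origin. For $|z|>1$ this form has signature $(n-1,1)$: the subspaces $z^\perp$ and $\C z$ are orthogonal for it, and it is positive on the first and negative on the second.

The next two lemmas are standard. For the second, see \cite{C}, \cite{D}.

\begin{lemma}\label{cone}
Let $\alpha,\beta$ be Hermitian forms on $\C^n$, $n\ge2$, with $\beta$ of signature $(n-1,1)$. If $\alpha(v,v)=0$ whenever $\beta(v,v)=0$, then $\alpha$ is a real multiple of $\beta$.
\end{lemma}

\begin{proof}
Fix $e$ with $\beta(e,e)=-1$. If $\beta(e,u)=0$ and $\beta(u,u)=1$, then $u+\lambda e$ is null for all $|\lambda|=1$. Hence $\alpha(e,u)=0$ and $\alpha(u,u)=-\alpha(e,e)$. Thus $\alpha=-\alpha(e,e)\beta$.
\end{proof}

\begin{lemma}\label{squares}
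Let all functions below be holomorphic on a ball in $\C^n$.
\begin{itemize}
\item[(i)] Suppose $\sum c_i|f_i|^2=\sum d_j|g_j|^2$, with finite sums, real coefficients and linearly independent $f_i$. Then there are at least as many positive $d_j$ as positive $c_i$.
\item[(ii)] If $f,g$ take values in $\C^m$ and $|f|=|g|$, then $f=gT$ for a constant unitary matrix $T$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), extend the $f_i$ to a basis $u_1,u_2,\dots$ of the span of all the functions. The products $u_k\bar u_l$ are linearly independent, so the two sides define the same Hermitian matrix. Now count its positive eigenvalues. For (ii), polarization gives $\langle f(z),f(w)\rangle=\langle g(z),g(w)\rangle$, so $g(z)\mapsto f(z)$ extends to a linear isometry.
\end{proof}

\begin{example}\label{ex}
As in \cite[Example 2.5]{XY}, let $F=\big(\frac{1+z_1}{\sqrt2},\frac{1-z_1}{\sqrt{-2}},0,\dots,0\big)$, and take $U=\C^n$. Then $Q\circ F=z_1$ and $|F|^2=1+|z_1|^2$, so $\N\circ F\equiv0$. Thus $F$ maps the closed ball into $\partial\D$ and is not an isometry into $\D$. Nevertheless $F(z)\notin\partial\D$ when $|z_1|>1$.
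\end{example}

\section{On maps from $\partial\B$ to $\partial\D$}

Theorem \ref{main} will be deduced from the following statement.

\begin{theorem}\label{key}
Let $n\ge2$, and let $[\cdot,\cdot]$ be a nondegenerate Hermitian form on $\C^d$, where $d\le2n-1$. Let $\Phi$ be a holomorphic map to $\C^d\setminus\{0\}$ defined on a ball centered at $p\in\partial\B$. Suppose that $K=[\Phi,\Phi]$ vanishes on the sphere but not identically. Then, after an arbitrarily small move of $p$ along the sphere,
$$K=\pm|h|^2\rho^k\quad\text{near }p,$$
where $k\ge1$ is an integer and $h$ is holomorphic without zeros.
\end{theorem}

Since $\rho$ is part of a real analytic coordinate system near $p$, we can write $K=\rho^kA$, where $k\ge1$ and $A$ is a real analytic germ that does not vanish identically on the sphere. Move $p$ so that $A(p)\ne0$. On a small ball $V$ centered at $p$, the function $A$ has no zeros and the identity $K=\rho^kA$ can be polarized. Hence
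\begin{equation}\label{orth}
[\Phi(z),\Phi(w)]=0\qquad\text{if } z,w\in V \text{ and } \langle z,w\rangle=1 .
\end{equation}

\begin{lemma}\label{tangent}
Let $a\in V\cap\partial\B$ and $0<r<\operatorname{dist}(a,\partial V)$. Then $L_K(a+v;v)=0$ for every $v$ in the sphere $S=\{v\in\C^n: v\perp a,\ |v|=r\}$.
\end{lemma}

\begin{proof}
For $v\in S$, let $W(v)$ be the span of $\Phi(a+v)$ and $d\Phi_{a+v}(v)$. The Gram determinant of these two vectors with respect to $[\cdot,\cdot]$ is
$$\Delta(v)=\big(KK_{v\bar v}-|K_v|^2\big)(a+v)=K(a+v)^2\,L_K(a+v;v),$$
and $K(a+v)\ne0$. Suppose that $\Delta\not\equiv0$ on $S$.

Call $(v_1,\dots,v_{n-1})$ a \emph{frame} if the $v_j\in S$ are mutually orthogonal. The frames form a connected real analytic manifold, a copy of $U(n-1)$, on which each $\Delta(v_j)$ is real analytic and not identically zero. So there is a frame with $\Delta(v_j)\neq0$ for all $j$. Each $W(v_j)$ is then a nondegenerate plane.

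For $i\ne j$ we have $\langle a+sv_i,a+tv_j\rangle=1$ and $\langle a+sv_i,a\rangle=1$. By \eqref{orth},
$$[\Phi(a+sv_i),\Phi(a+tv_j)]=0,\qquad [\Phi(a+sv_i),\Phi(a)]=0$$
for $s,t\in\C$ near $1$. Differentiating in $s$ and $\bar t$ shows that the planes $W(v_j)$ are orthogonal to each other and to $\Phi(a)$. Their sum $W$ is therefore nondegenerate of dimension $2n-2$. Its orthogonal complement is nondegenerate and contains the nonzero null vector $\Phi(a)$, so it has dimension at least $2$. This gives $d\ge2n$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{key}.}
Let $V^+$ be the set of $z$ with $\operatorname{Re}\langle z,p\rangle>1$ in a much smaller ball centered at $p$. This is a convex open set outside $\overline{\B}$.

Take $z\in V^+$ and $v\ne0$ with $L_\rho(z;v)=0$. By \eqref{Lrho}, the point $a$ of $z+\C v$ nearest to the origin lies on the sphere. The vector $z-a$ is a multiple of $v$ orthogonal to $a$, and its length $\sqrt{|z|^2-1}$ is positive and small. Lemma \ref{tangent} gives $L_K(z;v)=0$. As $L_K=kL_\rho+L_A$, we get $L_A(z;v)=0$. By Lemma \ref{cone},
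$$\ddb\log|A|=\mu\,\omega\quad\text{on }V^+,\qquad \omega=\ddb\log|\rho|,$$
where $\mu(z)=L_A(z;z)/L_\rho(z;z)$ is smooth.

Applying $d$ gives $d\mu\wedge\omega=0$. At a point where $d\mu\ne0$, this would make $\omega$ divisible by $d\mu$, hence of rank at most $2$. But $\omega$ has rank $2n\ge4$. So $\mu$ is constant. As $t\downarrow1$, the quantity $L_\rho(tp;p)=-(t^2-1)^{-2}$ is unbounded while $L_A(tp;p)$ is bounded, so $\mu=0$.

Thus $\log|A|$ is pluriharmonic on $V^+$, and by real analyticity on $V$. This means that $A=\pm|h|^2$ with $h$ holomorphic and without zeros. \qed

\medskip

We now prove Theorem \ref{main}. The last step, the continuation of a local isometry to the whole ball, is carried out in Section 4.

\medskip

\noindent{\bf Proof of Theorem \ref{main}.}
(1) Let $\Omega$ be a component of $U\cap\B$. Since $U$ is connected and is not contained in $\B$, the set $\Omega$ has a boundary point $p\in U\cap\partial\B$, and it contains all points of $\B$ near $p$. On $\C^{m+2}$ put
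$$[x,x]=|x_1|^2+|x_2|^2-\sum_{j\ge3}|x_j|^2,\qquad \Phi=(1,\,Q\circ F,\,F).$$
Then $K=\N\circ F$ vanishes on $U\cap\partial\B$. It does not vanish identically on $U$, hence not identically near $p$. Since $m+2\le 2n-1$, Theorem \ref{key} applies. After moving $p$ slightly,
$$1+|Q\circ F|^2-|F|^2=\pm|h|^2(1-|z|^2)^k=\pm\sum_{|\gamma|\le k}(-1)^{|\gamma|}c_\gamma|hz^\gamma|^2$$
near $p$, with all $c_\gamma>0$. The functions $hz^\gamma$ are linearly independent, so by Lemma \ref{squares}(i) at most two coefficients on the right are positive. The terms with $|\gamma|=1$ rule out the minus sign, and then the terms with $|\gamma|=2$ rule out $k\ge2$. Hence
\begin{equation}\label{factor}
\N\circ F=|h|^2\rho\quad\text{near }p .
\end{equation}

We have $|F(p)|^2\le2$ because $F(p)\in\partial\D$. If equality held, \eqref{Nbound} would give $\N(F(z))=O(|z-p|^2)$, contrary to \eqref{factor}. So $|F|^2<2$ near $p$. By \eqref{factor}, $F$ maps the points of $\B$ near $p$ into $\D$, and applying $\ddb\log$ to \eqref{factor} gives \eqref{iso} there. As $\Omega$ was arbitrary, Theorem \ref{ext} below completes the proof of (1).

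(2) For each component of $F$ take an irreducible polynomial $P(z,X)$ that it satisfies. The product of the leading coefficients and discriminants of these polynomials with respect to $X$ is a nonzero holomorphic polynomial in $z$. It is therefore nonzero at some $p\in\partial\B$. On a small ball $U$ centered at $p$, the roots of each $P$ are distinct holomorphic functions. On the connected set $U\cap\B$, each component of $F$ equals one of these roots, so $F$ extends holomorphically to $U$. Properness gives $F(U\cap\partial\B)\subset\partial\D$, and $\N\circ F>0$ on $U\cap\B$. Now apply (1) and the identity theorem. \qed

\medskip

\noindent{\bf Proof of Proposition \ref{extra}.}
The upper bound on $m$ was used only in Lemma \ref{tangent}. It suffices to prove that lemma when $n\ge4$ and $[\cdot,\cdot]$ has signature $(2,2n-2)$. Suppose again that $\Delta\not\equiv0$, and call a frame \emph{good} if all $\Delta(v_j)\ne0$. For a good frame, the complement of $W$ is a plane of signature $(1,1)$, so $W$ has signature $(1,2n-3)$. Hence
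\begin{equation}\label{one}
\text{exactly one $\Delta(v_j)$ is negative in every good frame.}
\end{equation}

Let $S_\pm$ be the closure of $\{\pm\Delta>0\}$ in $S$. By real analyticity, $S=S_+\cup S_-$. Take a good frame with $\Delta(v_1)<0<\Delta(v_2)$; it has a third vector $v_3$ because $n\ge4$. The connected set $S\cap v_3^\perp$ contains $v_1$ and $v_2$, so it contains a point $u\in S_+\cap S_-$.

Since $\Delta(v_3)\neq0$, the function $\Delta$ is not identically zero on $S\cap u^\perp$. As in Lemma \ref{tangent}, we can complete $u$ to a frame $(u,u_2,\dots,u_{n-1})$ with all $\Delta(u_j)\ne0$. Small unitary perturbations of this frame preserve the signs of the $\Delta(u_j)$ and can give $\Delta(u)$ either sign. This contradicts \eqref{one}. \qed

\section{On holomorphic isometries from $\B$ into $\D$}

The continuation that we need is essentially a special case of Mok's extension theorem \cite{M1}, and we give a direct proof. The linear relation \eqref{lin} also underlies the study of isometries in \cite{XY} and \cite{CM}.

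\begin{theorem}\label{ext}
Let $m\ge n+1$, let $U\subset\C^n$ be a connected open set meeting $\B$, and let $F:U\to\C^m$ be holomorphic. Suppose that each component of $U\cap\B$ contains a nonempty open set which $F$ maps into $\D$ and on which \eqref{iso} holds. Then $F|_{U\cap\B}$ extends to a proper holomorphic embedding $\B\to\D$ satisfying \eqref{iso}.
\end{theorem}

\begin{proof}
Take $z_0$ in one of the given open sets. Choose automorphisms $\phi$ of $\B$ and $\psi$ of $\D$ with $\phi(z_0)=0$ and $\psi(F(z_0))=0$, and put $G=\psi\circ F\circ\phi^{-1}$ near $0$. By \eqref{iso}, the function $\log(\N\circ G)-\log\rho$ is pluriharmonic. Since $G(0)=0$, every term of its Taylor series involves both $z$ and $\bar z$, so it vanishes. Thus $|G|^2=|z|^2+|Q\circ G|^2$. By Lemma \ref{squares}(ii),
\begin{equation}\label{lin}
G=(z,\,Q\circ G)M
\end{equation}
near $0$, where $M$ is a constant $(n+1)\times m$ matrix with orthonormal rows.

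For $z\in\B$ and $|t|\le1$ we have $|Q((z,t)M)|\le\frac12(|z|^2+|t|^2)<1$. By Rouch\'e's theorem, the equation
$$t=Q\big((z,t)M\big)$$
has exactly one root $t(z)$ in the unit disc, and this root is simple. It therefore depends holomorphically on $z\in\B$. Put $\widetilde G(z)=(z,t(z))M$. Then
$$Q\circ\widetilde G=t,\qquad |\widetilde G|^2=|z|^2+|t|^2<2,\qquad \N\circ\widetilde G=\rho .$$
So $\widetilde G$ maps $\B$ properly into $\D$ and satisfies \eqref{iso}. It is an embedding, because $z$ is a linear function of $\widetilde G(z)$.

Finally, \eqref{lin} says that $\psi\circ F=(\phi,\,Q\circ\psi\circ F)M$ near $z_0$. Both sides are meromorphic on $U$, so this identity holds on each of the given open sets. There $\psi\circ F$ takes values in $\D$, so $|Q\circ\psi\circ F|<1$, and the uniqueness of the root gives $Q\circ\psi\circ F=t\circ\phi$. Hence $F=\psi^{-1}\circ\widetilde G\circ\phi$ on these sets, and so on all of $U\cap\B$.
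\end{proof}

\end{document}
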